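\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The exact $T$-count of relative phase Toffoli blocks\\
and the cost of multiple control Toffoli gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maslov used relative phase Toffolis to implement the $n$-qubit Toffoli gate with $8n-17$ $T$ gates given clean ancillae, and with $8n-16$ given dirty ones. He asked how cheap relative phase Toffolis can be made. For circuits without measurement his counts are still the best known, and the best lower bound has been $2n-4$.

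We show that the building block of his method, an $n$-qubit relative phase Toffoli taken up to a unitary on qubits other than its target, costs exactly $4n-8$ $T$ gates. Both of his counts are therefore optimal within his schemes, whatever blocks are used. For arbitrary unitary circuits, we prove that the Toffoli gate needs $4n-8$ $T$ gates with clean ancillae and $5n-9$ with dirty ancillae, that its Toffoli count is exactly $2n-5$, and that for $n=3$ it needs seven $T$ gates with any number of ancillae. We also extend his dirty-ancilla circuit to fewer ancillae. With a single one it uses $16n-56$ $T$ gates and $12n-40$ CNOTs, eight fewer of each than the best previous circuit. We do not lower the leading constants of the known circuits.
\end{abstract}

\maketitle

\section{Introduction}

Arithmetic, table lookup and amplitude amplification all spend much of their non-Clifford budget on the multiple control Toffoli gate $TOF^n$, which has $n-1$ controls and one target. Maslov \cite{mas} showed that matched pairs of Toffoli gates may be replaced by cheaper gates that are correct only up to relative phases and up to a unitary on some of the qubits. With $\lceil (n-3)/2\rceil$ ancillae, he obtained circuits for $TOF^n$ with $8n-17$ $T$ gates and $6n-12$ CNOTs when the ancillae are clean, and with $8n-16$ $T$ gates and $8n-20$ CNOTs when they are dirty. He used relative phase Toffolis on three and four qubits only, and proposed a search for better and larger ones. He also left open whether $TOF^3$ needs seven $T$ gates when ancillae are available.

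Later work reduced the number of ancillae. Conditionally clean qubits \cite{nzs,kg} give the same $T$-count with one clean ancilla. With one dirty ancilla, Amy and Ross \cite{ar} reached $16n-48$ $T$ gates, and Zindorf and Bose \cite{zb} reached this count with $12n-32$ CNOTs. Fewer than $8n-17$ $T$ gates have been obtained only in other models, for instance with measurement and feedforward \cite{jones,gj} or with randomization and a small error \cite{gkz}.

The lower bounds are far smaller. Stabilizer nullity gives $n$ $T$ gates \cite{bchk}, and a recent paper quotes $n$ and $8n-17$ as the known bounds for unitary circuits \cite{maz1}. Counting denominators \cite{gkmr,bchk} gives $2n-4$ $T$ gates, or $n-2$ Toffoli gates. Seven $T$ gates are known to be necessary for $TOF^3$ in circuits without ancillae \cite{gkmr}, and in circuits with ancillae that have no or few internal Hadamard gates \cite{maz2}.

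In this paper we settle the $T$-count of Maslov's building blocks for every size, and we double the general lower bounds. The usual denominator argument follows an operator from one end of the circuit to the other. We follow a projector from both ends to the middle. The two results differ, but only on a subspace of very small dimension. Their difference thus has nonzero Pauli coefficients that are tiny together with their Galois conjugates, so one of the two halves must already have produced a large denominator. The bookkeeping of denominators is that of Gosset, Kliuchnikov, Mosca and Russo \cite{gkmr}. Bounding an element of $\mathbb Z[\sqrt2]$ together with its conjugate is familiar from single-qubit synthesis \cite{sel15}, and cutting a circuit in half is familiar from exhaustive search \cite{ammr}. What is new here is their combination with a rank condition.

Our improvement to the circuits themselves is additive and concerns the case of few dirty ancillae. We do not lower the constants $8$ and $6$. We prove that better relative phase Toffolis cannot lower Maslov's $T$-counts within his schemes. For unrestricted circuits a gap of a factor $2$ (clean) or $8/5$ (dirty) remains.

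\section{Definitions}

A Clifford+$T$ circuit consists of Clifford gates and the gates $T=\mathrm{diag}(1,\omega)$ and $T^\dagger$, where $\omega=e^{i\pi/4}$. Both $T$ and $T^\dagger$ are counted as $T$ gates. All circuits are unitary, and global phases are ignored. Products of operators are matrix products, while lists of gates are given in time order. For $a\in\{0,1\}^n$ we write $X^a=X^{a_1}\otimes\dots\otimes X^{a_n}$. Conjugating the target of $TOF^n$ by Hadamard gates gives
\[
\Phi_n=I-2\proj{1^n},
\]
so the two gates have the same non-Clifford cost.

\begin{defin}
A circuit $C$ implements $U$ with $r$ \emph{clean} ancillae if $C(\psi\otimes\ket{0^r})=U\psi\otimes\ket{0^r}$ for every $\psi$. It implements $U$ with \emph{dirty} ancillae if $C=U\otimes I$.
\end{defin}

An implementation with dirty ancillae is also one with clean ancillae.

\begin{defin}
A \emph{block of size $n$} is a unitary $U=V\cdot TOF^n(x_1,\dots,x_{n-1};y)$, where $V$ acts on these $n$ qubits and on $m\ge0$ further qubits. We require that $V$ commutes with $Z_y$ (a block of the \emph{first kind}), or that it commutes with $X_{x_j}$ for some control $x_j$ (a block of the \emph{second kind}).
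\end{defin}

If $V$ is diagonal and $m=0$, the block is a relative phase Toffoli gate $RTOF^n$. The replacements allowed by Propositions 1 and 3 of \cite{mas} are blocks of the first kind. Those allowed by Proposition 2 of \cite{mas}, with a nonempty set $Y$, are blocks of the second kind.

A \emph{stabilizer projector} $\Pi$ projects onto the common $+1$ eigenspace of a set of commuting signed Pauli operators. If $\Pi$ has rank $\rho$, then
\begin{equation}\label{eq:stab}
\tr(Q\Pi)/\rho\in\{0,1,-1\}\quad\text{for every Pauli operator }Q .
\end{equation}

Let $R(P)=e^{-i\pi P/8}$ for a signed Pauli operator $P$, which we call the axis. Moving all Clifford gates to the end puts a circuit with $\tau$ $T$ gates in the form
\begin{equation}\label{eq:normal}
C=\Gamma\,R(P_\tau)\cdots R(P_1),
\end{equation}
where $\Gamma$ is Clifford \cite{gkmr}. Conversely, each $R(P)$ costs at most one $T$ gate.

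We write $\Lambda(a,b;d)=(iZ_d)^{ab}$ for the controlled-controlled-$iZ$ gate \cite{sel13}. The three-qubit relative phase Toffolis of \cite[Figure 3]{mas} equal $\Lambda$ up to Clifford gates.

\section{Main result}

Our lower bounds are stated in four Propositions. The first says that moving a stabilizer subspace only slightly is expensive.

\begin{prop}\label{p:move}
Let $\Pi$ be a stabilizer projector of rank $\rho$, let $k\ge1$ be an integer, and let $C$ be a circuit such that
\[
0<\rank\big(C\Pi C^\dagger-\Pi\big)\le \rho/2^k .
\]
\begin{enumerate}
\item[(a)] If $C$ is a Clifford+$T$ circuit, it has at least $4k$ $T$ gates.
\item[(b)] If the only non-Clifford gates of $C$ are $TOF^3$ and $\Lambda$, it has at least $2k-1$ of them.
\end{enumerate}
\end{prop}

\begin{proof}
For a Hermitian operator $A$ and a Pauli operator $Q$, put $[A]_Q=\tr(QA)/\rho$. By (\ref{eq:stab}), these coefficients are integers for $A=\Pi$. Conjugation by a Clifford gate permutes the coefficients up to sign.

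(a) Consider conjugation by $T$ on qubit $q$. It fixes $[A]_Q$ if $Q$ has $I$ or $Z$ on $q$, and we call such $Q$ \emph{unpaired}. The other Pauli operators form \emph{pairs} $(Q,Q')$, which have $X$ and $Y$, respectively, on $q$ and agree elsewhere. The coefficients of a pair change as
\begin{equation}\label{eq:T}
(\alpha,\alpha')\mapsto\Big(\frac{\alpha-\alpha'}{\sqrt2},\ \frac{\alpha+\alpha'}{\sqrt2}\Big).
\end{equation}
Since $T^\dagger$ is $T$ times a Clifford gate, conjugating $\Pi$ by a circuit with at most $t$ $T$ gates gives coefficients in $\sqrt2^{\,-t}\,\mathbb Z[\sqrt2]$.

Suppose $C$ has at most $4k-1$ $T$ gates. If it has none, append $TT^\dagger$. We can then write $C=C_2TC_1$, where $C_1$ and $C_2$ have at most $2k-1$ $T$ gates each. Define
\[
A=C_1\Pi C_1^\dagger,\qquad B=C_2^\dagger\Pi C_2,\qquad
\Delta=TAT^\dagger-B=C_2^\dagger\big(C\Pi C^\dagger-\Pi\big)C_2,
\]
and let $\delta_Q=2^k[\Delta]_Q$. We show that every $\delta_Q$ vanishes, which contradicts $\Delta\neq0$.

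\emph{Divisibility.} All numbers $2^k[A]_Q$ and $2^k[B]_Q$ lie in $\sqrt2\,\mathbb Z[\sqrt2]$. By (\ref{eq:T}), applied to the middle $T$ gate, $\delta_Q=u_Q+v_Q\sqrt2$ with integers $u_Q$ and $v_Q$ such that
\begin{equation}\label{eq:par}
u_Q\text{ is even for unpaired }Q,\qquad u_Q\equiv u_{Q'}\pmod 2\text{ for a pair }(Q,Q').
\end{equation}

\emph{Size.} As a difference of two orthogonal projectors, $\Delta$ has operator norm at most $1$. Its rank is at most $\rho/2^k$, so
\begin{equation}\label{eq:size}
|\tr(M\Delta)|\le\rho/2^k\quad\text{for every unitary }M .
\end{equation}
Taking $M=Q$ gives $\delta_Q^2\le1$. The two members of a pair anticommute, so $M=Q\cos\theta+Q'\sin\theta$ is unitary for every $\theta$. This gives $\delta_Q^2+\delta_{Q'}^2\le1$.

\emph{Conjugation.} All our matrices have entries in $\mathbb Q(\omega)$. Let $\sigma$ be the automorphism $\omega\mapsto-\omega$ of this field, applied entrywise. It sends $\sqrt2$ to $-\sqrt2$, fixes $i$ and hence all Pauli operators, commutes with complex conjugation, and preserves rank. Thus $\sigma(\Delta)$ is also a difference of two orthogonal projectors, and it has the same rank as $\Delta$. The size bounds therefore also hold with $u_Q-v_Q\sqrt2$ in place of $\delta_Q$. Averaging the two versions of each bound gives
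\[
u_Q^2+2v_Q^2\le1\ \text{ for unpaired }Q,\qquad
u_Q^2+u_{Q'}^2+2v_Q^2+2v_{Q'}^2\le1\ \text{ for a pair}.
\]
Together with (\ref{eq:par}), this forces all $u_Q$ and $v_Q$ to be zero.

(b) We first check that conjugation by $TOF^3$ or $\Lambda$, or by an inverse of these, sends a Pauli operator to a combination of Pauli operators with coefficients in $\frac12\mathbb Z$. The coefficients are real because the result is Hermitian, so it is enough to find them in $\frac12\mathbb Z[i]$.

Conjugation by $\Phi_3$ multiplies a Pauli operator by $(-1)^{f(x)\oplus f(x\oplus a)}$, where $f=x_1x_2x_3$ and $a$ is its $X$-part on the three qubits. If $a\ne0$, this sign is invariant under the shift by $a$, so it is a function of two parities. Its Fourier coefficients are sums of four terms $\pm\frac14$, which lie in $\frac12\mathbb Z$. If $a=0$, the sign is $1$.

Next, $\Lambda=\exp\big(\frac{i\pi}{8}Z_3(I-Z_1)(I-Z_2)\big)$ is a product of four commuting rotations $R(P)$ whose axes multiply to the identity. A Pauli operator anticommutes with zero, two or four of these axes. It is accordingly multiplied by $I$, by an operator $\frac12(I\pm iP)(I\pm iP')$, or by $\Lambda^2=\Phi_2$. This proves the claim.

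Now let $C$ have $\tau$ non-Clifford gates, and write $C=C_2C_1$ with at most $\lceil\tau/2\rceil$ of them in each factor. The operator $\Delta=C_1\Pi C_1^\dagger-C_2^\dagger\Pi C_2$ is nonzero and has coefficients in $2^{-\lceil\tau/2\rceil}\mathbb Z$. It satisfies (\ref{eq:size}), so these coefficients are at most $2^{-k}$ in absolute value. Hence $\lceil\tau/2\rceil\ge k$.
\end{proof}

\begin{prop}\label{p:block}
Let $n\ge3$. A Clifford+$T$ circuit that implements a block of size $n$, with any number of clean ancillae, has at least $4n-8$ $T$ gates. A circuit over the gates of Proposition \ref{p:move}(b) has at least $2n-5$ non-Clifford gates. For a block of the first kind, both bounds hold even if the circuit is required to be correct only on inputs with $y=0$.
\end{prop}

\begin{proof}
Let $U=V\cdot TOF^n$ act on $n+m$ qubits. Take $P=Z_y$ for a block of the first kind and $P=X_{x_j}$ for a block of the second kind. Put $\Pi_0=(I+P)/2$, which has rank $\rho=2^{n+m-1}$. Since $V$ commutes with $P$,
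\[
U\Pi_0U^\dagger-\Pi_0=\tfrac12\,V\big(TOF^n\,P\,TOF^n-P\big)V^\dagger .
\]
For $P=Z_y$, the operator in parentheses is $-2\proj{1^{n-1}}\otimes Z_y$. For $P=X_{x_j}$, it is $X_{x_j}\otimes(TOF^{n-1}-I)$, where the smaller Toffoli omits the control $x_j$. In both cases it has rank $2$ on the $n$ qubits of the Toffoli. Its rank on all $n+m$ qubits is thus $2^{m+1}=\rho/2^{n-2}$.

If $C$ implements $U$ with $r$ clean ancillae, put $\Pi=\Pi_0\otimes\proj{0^r}$. Then
\[
C\Pi C^\dagger-\Pi=(U\Pi_0U^\dagger-\Pi_0)\otimes\proj{0^r},
\]
and Proposition \ref{p:move} applies with $k=n-2$. We used only the action of $C$ on the range of $\Pi$. For a block of the first kind, this range consists of the inputs with $y=0$.
\end{proof}

Proposition \ref{p:match} below shows that $4n-8$ is attained for every $n$. Taking $V=I$ shows that $TOF^n$ itself needs $4n-8$ $T$ gates. If the ancillae are dirty, the counting argument behind stabilizer nullity \cite{bchk,jw} can be added on top of this.

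\begin{prop}\label{p:dirty}
Let $n\ge3$. A Clifford+$T$ circuit that implements $TOF^n$ with any number of dirty ancillae has at least $5n-9$ $T$ gates.
\end{prop}

\begin{proof}
Let $C=\Phi_n\otimes I$ have $m$ ancillae and $\tau$ $T$ gates, and write it in the form (\ref{eq:normal}). By Proposition \ref{p:block}, $\tau\ge4n-8\ge n-1$. The requirement that $X^a\otimes I$ commutes with a given axis is one homogeneous linear condition on $a\in\mathbb F_2^n$. Hence there is a nonzero $a$ for which $X^a\otimes I$ commutes with $P_1,\dots,P_{n-1}$.

Let $\Pi=(I+X^a\otimes I)/2$, which has rank $\rho=2^{n+m-1}$, and let $C'=\Gamma R(P_\tau)\cdots R(P_n)$. The omitted rotations commute with $\Pi$, so
\[
C'\Pi C'^\dagger-\Pi=C\Pi C^\dagger-\Pi
=-\big(\ket{1^n}\langle1^n\oplus a|+\ket{1^n\oplus a}\langle1^n|\big)\otimes I .
\]
This operator has rank $2^{m+1}=\rho/2^{n-2}$. Applying Proposition \ref{p:move}(a) to $C'$ gives $\tau-(n-1)\ge4n-8$.
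\end{proof}

For $n=3$ a separate argument gives the exact answer. It uses the theorem of \cite{gkmr} that a three-qubit Clifford+$T$ circuit for $TOF^3$ has at least seven $T$ gates.

\begin{prop}\label{p:seven}
A Clifford+$T$ circuit that implements $TOF^3$ with any number of clean ancillae has at least seven $T$ gates.
\end{prop}

\begin{proof}
Let $J\psi=\psi\otimes\ket{0^r}$ for three-qubit states $\psi$. Let $X_*$ be the Pauli $X$ on the first ancilla, and let $\chi=R(X_*)\ket{0^r}$.

\emph{Step 1: removing one $T$ gate.} We claim that every circuit $C$ on $3+r$ qubits with $\tau$ $T$ gates satisfies one of the following.
\begin{enumerate}
\item[(i)] $CJ=\Gamma JC_0$, where $\Gamma$ is Clifford and $C_0$ is a three-qubit circuit with at most $\tau$ $T$ gates.
\item[(ii)] $CJ\psi=C'(\psi\otimes\chi)$ for all $\psi$, where $C'$ has at most $\tau-1$ $T$ gates.
\end{enumerate}
Write $C$ in the form (\ref{eq:normal}) with $P_j=L_j\otimes M_j$, where $L_j$ is a signed Pauli operator on the three qubits and $M_j$ is an unsigned one on the ancillae. If $M_j$ is diagonal, then $R(P_j)J=JR(L_j)$. So (i) holds if all $M_j$ are diagonal.

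Otherwise, let $f$ be the first index for which $M_f$ is not diagonal. There is a Clifford operator $\Gamma'$ with $\Gamma'J=J$ and $\Gamma'X_*\Gamma'^\dagger=P_f$. To obtain it, apply $L_f$ controlled by the first ancilla, which takes $X_*$ to $L_f\otimes X_*$. Then apply CNOTs and diagonal Clifford gates to the ancillae to take $X_*$ to $M_f$. It follows that $R(P_f)J\psi=\Gamma'(\psi\otimes\chi)$. So (ii) holds with
\[
C'=\Gamma R(P_\tau)\cdots R(P_{f+1})\,\Gamma'\,\big(R(L_{f-1})\cdots R(L_1)\otimes I\big).
\]

\emph{Step 2: removing two.} Suppose $CJ=J\Phi_3$ and $\tau\le6$. In case (i), $\Gamma$ preserves the range of $J$ and so restricts to a three-qubit Clifford operator. This gives a circuit for $\Phi_3$ with no ancillae and at most six $T$ gates, contrary to \cite{gkmr}. Hence (ii) holds, and $C'^\dagger J\psi=\Phi_3\psi\otimes\chi$.

Apply Step 1 to $C'^\dagger$. In case (i), $I\otimes\proj{\chi}$ would be a stabilizer projector. This contradicts (\ref{eq:stab}), since $Z$ on the first ancilla has expectation $1/\sqrt2$ in $\chi$. We therefore obtain a circuit $F$ with at most four $T$ gates such that
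\begin{equation}\label{eq:cat}
F(\psi\otimes\chi)=\Phi_3\psi\otimes\chi\quad\text{for all }\psi .
\end{equation}

\emph{Step 3: four are not enough.} Padding with trivial rotations if necessary, write
\[
F=R(Q_4)\,F_0\,R(Q_2)R(Q_1),
\]
where $F_0$ is a Clifford operator times one rotation. By linear algebra over $\mathbb F_2$, there is a nonzero $a\in\mathbb F_2^3$ such that $P=X^a\otimes I$ commutes with $Q_1$ and $Q_2$. There is also $b\notin\{0,a\}$ such that $Q=X^b\otimes I$ commutes with $Q_4$. With $\tilde Q=F_0^\dagger QF_0$, the operator $(PF^\dagger QF)^2$ is unitarily conjugate to $(P\tilde Q)^2$.

By (\ref{eq:cat}), $(PF^\dagger QF)^2$ acts on the states $\psi\otimes\chi$ as $(X^a\Phi_3X^b\Phi_3)^2$. This is the diagonal operator that equals $-1$ on the four points $1^3\oplus\{0,a,b,a\oplus b\}$ and $+1$ on the other four. So $(P\tilde Q)^2$ has both $+1$ and $-1$ as eigenvalues.

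On the other hand, $\tilde Q$ is either a signed Pauli operator or $(S+S')/\sqrt2$ for two anticommuting signed Pauli operators $S$ and $S'$. If $P\tilde QP=\pm\tilde Q$, then $(P\tilde Q)^2$ is a scalar. Otherwise $P\tilde QP=\pm(S-S')/\sqrt2$, and $(P\tilde Q)^2=\pm SS'$ has eigenvalues $\pm i$. Both cases are contradictions.
\end{proof}

\subsection{Applications}

We first apply the bounds to the two schemes behind the counts in \cite{mas}. In both, each constituent may be realized by an arbitrary Clifford+$T$ circuit, with clean ancillae of its own. The cost of a scheme is the sum of the $T$-counts of its constituents.

\begin{cor}[Optimality of the $T$-counts in {\cite[Propositions 4 and 5]{mas}}]\label{c:opt}
Let $n\ge4$.
\begin{enumerate}
\item[(a)] Suppose blocks of the first kind repeatedly replace some of the controls by their conjunction, held on a clean ancilla, until at most two remain. Suppose a CNOT or a $TOF^3$ then acts on the target, and the blocks are run in reverse. The cost is at least $8n-17$.
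\item[(b)] Suppose $TOF^n$ is built around a dirty ancilla as in \cite[Lemma 7.3]{bbcd} and \cite[Corollary 3]{mas}, from a block of size $s$, a block of size $n-s+2$, and their inverses, where $3\le s\le n-1$. The cost is at least $8n-16$.
\end{enumerate}
Maslov's circuits attain both bounds.
\end{cor}

\begin{proof}
(a) A block of size $s$ reduces the number of controls by $s-2$. Together with its inverse it costs at least $8(s-2)$, by Proposition \ref{p:block}. If the middle gate is a CNOT, the total is at least $8(n-2)$. If it is $TOF^3$, Proposition \ref{p:seven} gives at least $8(n-3)+7$.

(b) The total is at least $2(4s-8)+2\big(4(n-s+2)-8\big)=8n-16$.

The circuit of \cite[Proposition 4]{mas} has the form (a). The circuit of \cite[Proposition 5]{mas} has the form (b), with blocks of sizes $3$ and $n-1$.
\end{proof}

The next Corollary places no restriction on how the gates are arranged.

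\begin{cor}\label{c:tof}
For $n\ge3$, the least number of $TOF^3$ gates in a Clifford+Toffoli circuit implementing $TOF^n$ with clean ancillae is exactly $2n-5$. The lower bound persists if any of these gates may be a three-qubit relative phase Toffoli from \cite{mas}. Expanding the gates of such a circuit separately therefore gives at least $8n-20$ $T$ gates.
\end{cor}

\begin{proof}
The lower bound is in Proposition \ref{p:block}, and each of these gates costs at least four $T$ gates. The standard ladder \cite{nc} has $2(n-3)+1$ Toffoli gates.
\end{proof}

Khattar and Gidney \cite{kg} attain $2n-5$ with one clean ancilla and describe the count as optimal. We know of no earlier proof that allows arbitrary Clifford gates.

\begin{cor}
For every $n\ge3$, measurement and feedforward strictly reduce the $T$-count of $TOF^n$.
\end{cor}

\begin{proof}
With them, four $T$ gates suffice for $n=3$ \cite{jones}, and $4n-10$ suffice for $n\ge4$ \cite{gj}. Without them, Propositions \ref{p:seven} and \ref{p:block} require $7$ and $4n-8$, respectively.
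\end{proof}

\section{Circuits with few dirty ancillae}

We now give a block that meets the bound of Proposition \ref{p:block}. We then use the same components to extend \cite[Proposition 5]{mas} to any smaller positive number of ancillae.

\subsection{Circuit cost}

As in \cite{mas}, we count $T$, CNOT and Hadamard gates, and we assume that a CNOT may act on any two qubits. We write the cost of a circuit as a triple $(T,\mathrm{CNOT},H)$. We do not optimize depth.

\subsection{Components}

We use the following four circuits, which are parts of the circuits in \cite{sel13,mas}.
\begin{itemize}
\item $K(c;d)$ is $T(d)$, $\mathrm{CNOT}(c;d)$, $T^\dagger(d)$, with cost $(2,1,0)$. It acts trivially if $c=0$. If $c=1$ it applies $(X-Y)/\sqrt2$ to $d$, which exchanges $X$ and $Y$ under conjugation, up to sign.
\item $L(c;d)$ is $H(d)$, $K(c;d)$, $H(d)$, with cost $(2,1,2)$. If $c=1$ it applies $(Z+Y)/\sqrt2$, which exchanges $Z$ and $Y$.
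\item $RTOF(a,b;d)$ is $H(d)$, $K(b;d)$, $\mathrm{CNOT}(a;d)$, $K(b;d)$, $H(d)$, with cost $(4,3,2)$. It applies $I$ if $a=0$, $Z$ if $(a,b)=(1,0)$, and $Y$ if $a=b=1$.
\item $\Lambda(a,b;d)$ is $\mathrm{CNOT}(a;d)$, $K(b;d)$, $\mathrm{CNOT}(a;d)$, $K(b;d)$, with cost $(4,4,0)$.
\end{itemize}

From these we build two chains. The first is essentially the ladder in \cite[Proposition 5]{mas}. It has controls $c_1,\dots,c_{2m-1}$ and acts on qubits $d_1,\dots,d_m$. Let $W$ consist of $L(c_1;d_1)$ followed, for $j=2,\dots,m$, by
\[
\mathrm{CNOT}(d_{j-1};d_j),\quad K(c_{2j-2};d_j),\quad
\mathrm{CNOT}(d_{j-1};d_j),\quad L(c_{2j-1};d_j).
\]
The cost of $W$ is $(4m-2,\,4m-3,\,2m)$. For fixed values of the controls, $W$ is a Clifford operator on $d_1,\dots,d_m$, and it has the following property.
\begin{quote}
$(*)$ The Pauli operator $WZ_{d_1}W^\dagger$ has $Y$ on $d_m$ if all $c_i=1$, and has $I$ or $Z$ on $d_m$ otherwise.
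\end{quote}
We check this by induction, ignoring signs. The case $m=1$ is the action of $L$. Before stage $j$, the operator has $I$ on $d_j$. If it has $I$ or $Z$ on $d_{j-1}$, the stage leaves it unchanged. If it has $Y$ there, the first CNOT produces $Y\otimes X$ on $(d_{j-1},d_j)$. When $c_{2j-2}=0$, the second CNOT undoes this, and $I$ remains on $d_j$. When $c_{2j-2}=1$, the gate $K$ produces $Y\otimes Y$, and the second CNOT turns this into $X\otimes Z$. Finally, $L$ changes this $Z$ to $Y$ exactly when $c_{2j-1}=1$.

The second chain is the diagonal ladder of \cite{ar,zb}. It has controls $A=\{a_1,\dots,a_p\}$, with $p\ge2$, and uses further qubits $h_2,\dots,h_p$. Let $D$ consist of $RTOF(a_k,h_k;h_{k-1})$ for $k=p,p-1,\dots,3$. Up to phases, $D$ permutes the basis states. It leaves the controls unchanged and replaces $h_2$ by
\[
h_2\oplus a_3h_3\oplus a_3a_4h_4\oplus\dots\oplus a_3\cdots a_ph_p .
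\]
Since $\Lambda$ is diagonal, the phases cancel in
\begin{equation}\label{eq:G}
G_A=D^\dagger\,\Lambda(a_1,a_2;h_2)\,D=i^{a_1a_2}\prod_{k=2}^{p}Z_{h_k}^{\,a_1\cdots a_k}.
\end{equation}
The cost of $G_A$ is $(8p-12,\,6p-8,\,4p-8)$.

\subsection{Results}

\begin{prop}\label{p:match}
For every $n\ge3$ there is a block of size $n$, of the first kind, with $4n-8$ $T$ gates and $\lceil(n-4)/2\rceil$ further qubits. Hence the least $T$-count of a block of size $n$ is exactly $4n-8$.
\end{prop}

\begin{proof}
Let $m=\lceil(n-2)/2\rceil$ and $y=d_m$, and take $U=W\Lambda(a_1,a_2;d_1)W^\dagger$. If $n$ is even, $U$ has $2m+1=n-1$ controls and $8m=4n-8$ $T$ gates. If $n$ is odd, fix $c_{2m-1}=1$, so that the last $L$ gate of $W$ becomes a Clifford gate. Then $U$ has $2m=n-1$ controls and $8m-4=4n-8$ $T$ gates.

For each value of the controls, $U$ acts as a phase times a Pauli operator. By $(*)$, this operator anticommutes with $Z_y$ exactly when all controls are $1$. So $V=U\cdot TOF^n$ commutes with $Z_y$.
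\end{proof}

This block is implicit in \cite{mas}; the new fact is that it is optimal. For $n=3$ and $n=4$ it needs no further qubits and is a relative phase Toffoli in the strict sense. In particular, the $4$-$T$ and $8$-$T$ gates used in \cite{mas} cannot be improved, even with ancillae.

\begin{prop}\label{p:few}
Let $m\ge1$ and $n\ge2m+3$. Then $TOF^n$ can be implemented with $m$ dirty ancillae by a circuit with
\begin{itemize}
\item $16n-16m-40$ $T$ gates,
\item $12n-8m-32$ CNOT gates, and
\item $8n-8m-22$ Hadamard gates.
\end{itemize}
\end{prop}

\begin{proof}
We implement $\Phi_n$ with ancillae $d_1,\dots,d_m$. Choose $2m-1$ of its $n$ qubits as the controls $c_i$ of $W$. Divide the remaining $n-2m+1\ge4$ qubits into sets $A$ and $B$ of sizes $p,q\ge2$, with $|p-q|\le1$.

Build $G_A$ with $h_p=d_1$, taking its other $p-2$ qubits $h_k$ from $B$. Build $G_B$ with $h_q=d_m$, taking its other $q-2$ qubits from $A$. Put $F=WG_AW^\dagger$ and consider
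\[
F^\dagger G_B^\dagger F\,G_B .
\]

Each of $W$, $G_A$ and $G_B$ preserves the computational basis values of the $n$ qubits, so we may fix these values. Let $a$, $b$ and $c$ be the conjunctions of the qubits in $A$, of those in $B$, and of the $c_i$. By (\ref{eq:G}), $G_A$ acts on the ancillae as a phase times $Z_{d_1}^{a}$, and $G_B$ acts as a phase times $Z_{d_m}^{b}$. Thus $F$ acts as a phase times $(WZ_{d_1}W^\dagger)^{a}$. The phases cancel in the commutator. By $(*)$, the two Pauli operators anticommute exactly when $a=b=c=1$. The circuit therefore equals $\Phi_n\otimes I$.

The circuit contains $G_A$ and $G_B$ twice each and $W$ four times, counting inverses. Two more Hadamard gates turn it into $TOF^n$. With $p+q=n-2m+1$, the counts are
\begin{align*}
T&:\quad 2\big(8(p+q)-24\big)+4(4m-2)=16n-16m-40,\\
\mathrm{CNOT}&:\quad 2\big(6(p+q)-16\big)+4(4m-3)=12n-8m-32,\\
H&:\quad 2\big(4(p+q)-16\big)+8m+2=8n-8m-22.\qedhere
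\end{align*}
\end{proof}

For odd $n$ and $m=(n-3)/2$, these are the counts of \cite[Proposition 5]{mas}. For smaller $m$ they improve on the trade-off of Zindorf and Bose \cite{zb}, whose $T$-count is $16n-16m-32$. The saving comes from the gate $L(c_1;d_1)$. It lets the first ancilla absorb a control for $8$ $T$ gates and $4$ CNOTs, where a step of the diagonal ladder costs $16$ and $12$. This way of adding a control appears in the four-qubit gate of \cite{mas} and, for relative phase gates of any size, in \cite{ar}. Table \ref{tab:main} collects the results.

\begin{table}[ht]
\begin{tabular}{llllll}\hline\hline
Gate & Ancillae & Cost measure & Bound & Previous & This paper\\ \hline
Block of size $n$ & any & $T$ & lower & $2n-4$ & $4n-8$ (tight)\\
$TOF^3$ & any & $T$ & lower & $7$, restricted circuits \cite{gkmr,maz2} & $7$ (tight)\\
$TOF^n$ & clean & Toffoli & lower & $n-2$ \cite{bchk} & $2n-5$ (tight)\\
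$TOF^n$ & clean & $T$ & lower & $2n-4$ \cite{bchk} & $4n-8$\\
$TOF^n$ & dirty & $T$ & lower & $2n-4$ \cite{bchk} & $5n-9$\\ \hline
$TOF^n$ & $1$ dirty & $T$ & upper & $16n-48$ \cite{ar,zb} & $16n-56$\\
$TOF^n$ & $1$ dirty & CNOT & upper & $12n-32$ \cite{zb} & $12n-40$\\
$TOF^n$ & $m$ dirty & $T$ & upper & $16n-16m-32$ \cite{zb} & $16n-16m-40$\\ \hline\hline
\end{tabular}
\caption{Bounds for unitary circuits. The previous lower bounds shown for general $n$ are those given by counting denominators. The upper bounds are compared for $n\ge6$ and $n\ge2m+4$.}
\label{tab:main}
\end{table}

\section{Open problems}

The $T$-count of $TOF^n$ lies between $4n-8$ and $8n-17$ with clean ancillae, and between $5n-9$ and $8n-16$ with sufficiently many dirty ones. Corollary \ref{c:opt} narrows the search for a better circuit. Such a circuit must cancel $T$ gates between blocks, or use constituents that are not blocks, or leave the two schemes altogether.

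One case is especially natural. Proposition \ref{p:block} does not cover a circuit that computes a conjunction while leaving arbitrary garbage on clean ancillae. Does such a circuit also need $4n-O(1)$ $T$ gates? If so, the constant $8$ is optimal for every circuit that computes the conjunction, uses it, and uncomputes it by running in reverse.

For $n\ge5$, the block of Proposition \ref{p:match} disturbs its further qubits. If $V$ is required to be a diagonal gate on the $n$ qubits, the least $T$-count lies between $4n-8$ and the $8n-24$ of \cite{ar}. Our method also gives no information on the number of CNOTs.

\section{Conclusion}

A relative phase Toffoli block on $n$ qubits costs exactly $4n-8$ $T$ gates. The counts $8n-17$ and $8n-16$ of \cite{mas} are therefore the best that their schemes can give. The same argument multiplies the leading constant of the general $T$-count lower bound by $2$ for clean ancillae and by $5/2$ for dirty ancillae, and it determines the Toffoli count of $TOF^n$. We have also shown that ancillae do not reduce the $T$-count of $TOF^3$, and we have removed eight $T$ gates and eight CNOTs from the best known circuit with one dirty ancilla.

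\begin{thebibliography}{99}

\bibitem{mas} D. Maslov, Phys. Rev. A {\bf 93}, 022311 (2016); arXiv:1508.03273.

\bibitem{nzs} J. Nie, W. Zi, and X. Sun, {\em Quantum circuit for multi-qubit Toffoli gate with optimal resource}, arXiv:2402.05053.

\bibitem{kg} T. Khattar and C. Gidney, {\em Rise of conditionally clean ancillae for efficient quantum circuit constructions}, arXiv:2407.17966.

\bibitem{ar} M. Amy and N. J. Ross, {\em The phase/state duality in reversible circuit design}, arXiv:2105.13410.

\bibitem{zb} B. Zindorf and S. Bose, {\em Efficient implementation of multi-controlled quantum gates}, arXiv:2404.02279.

\bibitem{jones} C. Jones, Phys. Rev. A {\bf 87}, 022328 (2013).

\bibitem{gj} C. Gidney and N. C. Jones, {\em A CCCZ gate performed with 6 T gates}, arXiv:2106.11513.

\bibitem{gkz} D. Gosset, R. Kothari, and C. Zhang, {\em Multi-qubit Toffoli with exponentially fewer T gates}, arXiv:2510.07223.

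\bibitem{bchk} M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, Quantum Sci. Technol. {\bf 5}, 035009 (2020).

\bibitem{maz1} A. R. Mazumder, {\em Ancilla-free randomized Toffoli gates and the $T$-count of Boolean oracles}, arXiv:2610.38189.

\bibitem{gkmr} D. Gosset, V. Kliuchnikov, M. Mosca, and V. Russo, {\em An algorithm for the T-count}, Quantum Inf. Comput. {\bf 14}, 1261 (2014); arXiv:1308.4134.

\bibitem{maz2} A. R. Mazumder, {\em Exact $T$-counts of CCZ layers from an isotropy bound}, arXiv:2610.01024.

\bibitem{sel15} P. Selinger, Quantum Inf. Comput. {\bf 15}, 159 (2015).

\bibitem{ammr} M. Amy, D. Maslov, M. Mosca, and M. Roetteler, IEEE Trans. CAD {\bf 32}, 818 (2013).

\bibitem{sel13} P. Selinger, Phys. Rev. A {\bf 87}, 042302 (2013).

\bibitem{jw} J. Jiang and X. Wang, Phys. Rev. Applied {\bf 19}, 034052 (2023).

\bibitem{bbcd} A. Barenco {\em et al.}, Phys. Rev. A {\bf 52}, 3457 (1995).

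\bibitem{nc} M. A. Nielsen and I. L. Chuang, {\em Quantum Computation and Quantum Information}, Cambridge University Press (2000).

\end{thebibliography}

\end{document}
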